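\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{hyp}[1]{\par\medskip\noindent\textbf{Assumption #1: }\itshape}{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\Ha}{H^{+}}
\newcommand{\Hc}{H^{\mathrm M}}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{L\'evy processes with marked jumps:\\ a short proof of the limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
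\maketitle

\begin{abstract}
Let $(\tZ_n)$ be spectrally positive L\'evy processes with finite variation, whose jumps carry marks in $\{0,1\}$, and which converge to a L\'evy process with infinite variation. Delaporte \cite{D1} showed, in two regimes for the marks, that the marked ladder height process of $\tZ_n$ converges in law, jointly with $\tZ_n$ and its local time at the supremum.

We give a short proof that uses only textbook fluctuation theory. The marginal convergences all come from one explicit Laplace exponent. The joint limit is then identified by comparison: an inequality between two random variables with the same law is an equality. No random walk approximation and no earlier invariance principle for local times is needed. We also make precise the topology in which the theorems hold when the limit is killed.
\end{abstract}

\section{Introduction}

Let $\tZ_n$ be a L\'evy process with finite variation, negative drift and no negative jumps. Each jump receives a mark, with a probability that may depend on its size. Write $L_n$ for the local time of $\tZ_n$ at its supremum, $\Ha_n$ for its ladder height process, and $\Hc_n$ for the process that counts, in the local time scale, the marked jumps which raise the supremum. The pair $H_n=(\Ha_n,\Hc_n)$ is the \emph{marked ladder height process} of \cite{D1}. When $\tZ_n$ is the contour of a splitting tree \cite{L} and the marks are mutations at birth, $H_n$ describes the mutations along a lineage \cite{D2}.

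Suppose that $\tZ_n$ converges in law to a process $Z$ with infinite variation, and that the marking probability is either a small constant or roughly proportional to the size of small jumps. The main results of \cite{D1} are the convergence of $H_n$ (Theorem 4.1 there) and that of $(\tZ_n,L_n,H_n)$ (Theorem 5.1 there). We reprove both, under the same assumptions and with the same numbers.

In \cite{D1}, the classical ladder process is treated first, by Fristedt's formula and a study of the time of the supremum. The characteristics of $H_n$ are then shown to converge one by one. For the joint convergence, each $\tZ_n$ is approximated by random walks, so that the invariance principle of Chaumont and Doney \cite{CD} applies, and an auxiliary process of undershoots is added to carry the marks. That invariance principle extends results of \cite{GOT} and \cite{DLG}, and is proved by approximating the local times uniformly in $n$. Mijatovi\'c and Uribe Bravo \cite{MUB} later deduced it, when $0$ is regular for both half-lines, from a general theorem on regenerative processes. Their theorem requires the convergence of both endpoints of the excursion straddling a given time. Neither \cite{CD} nor \cite{MUB} deals with marks.

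Our proof has two parts. In Section \ref{sec_H} we pass to the limit in one formula, which is a Wiener--Hopf factor plus an integral for the marks. In Section \ref{sec_joint} we take a joint limit point and compare it with the expected limit, using the elementary fact that
\begin{equation}\label{order}
\text{if $U\le V$ take values in $[0,\infty]$ and have the same law, then $U=V$ a.s.}\tag{$*$}
\end{equation}
(Indeed $e^{-U}-e^{-V}$ is nonnegative with mean zero.) Since the marginal laws are known, only the easy half of each comparison has to be proved. For the local time, this half says that a limit of constant functions is constant. For the marks, it says that a jump of $Z$ is a limit of jumps of $\tZ_n$. The small excursions never have to be estimated.

Several ingredients are borrowed. Laplace exponents are used for the unmarked ladder process in \cite{CD} and \cite{D1}. The two limits computed in Section \ref{sec_H} are variants of Proposition 4.4 and Lemma 4.11 of \cite{D1}, and the idea of conditioning on the jumps to handle the marks also comes from that paper. Recovering a local time by counting excursion intervals is classical, see \cite[Ch.~IV]{B}. All these steps are proved below, and no result of \cite{D1}, \cite{CD} or \cite{MUB} is used.

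\section{Preliminaries}

\subsection{Topology}\label{sec_topo}

For a Polish space $E$, let $\D(E)$ be the space of c\`adl\`ag paths $\R_+\to E$ with the Skorokhod topology. Products carry the product topology, and $\Rightarrow$ denotes convergence in law. We use three standard consequences of $x_n\to x$ in $\D(E)$, all immediate from the definition by time changes.
\begin{itemize}
\item If $x$ is continuous at $t$ and $t_n\to t$, then $x_n(t_n)\to x(t)$.
\item For every $t>0$ there are $t_n\to t$ with $x_n(t_n-)\to x(t-)$ and $x_n(t_n)\to x(t)$.
\item If $E=\R$, the pair formed by $x_n$ and its running supremum converges in $\D(\R^2)$ to the corresponding pair for $x$.
\end{itemize}

Let $E_d=\R_+^d\cup\{\infty\}$ be the one-point compactification of $\R_+^d$. Our subordinators may be killed, that is, sent to $\infty$ at an independent exponential time $\zeta\in(0,\infty]$. We view them as elements of $\D(E_d)$. The exponent $\Phi$ of such a process $Y$ is defined by $\E(e^{-\langle\lambda,Y(s)\rangle};\,s<\zeta)=e^{-s\Phi(\lambda)}$, so $\Phi(0)$ is the killing rate.

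\begin{lemma}\label{lem_sub}
Let $Y_n,Y$ be subordinators whose exponents satisfy $\Phi_n\to\Phi$ on a dense subset of $(0,\infty)^d$. Then $Y_n\Rightarrow Y$ in $\D(E_d)$.
\end{lemma}

\begin{proof}
These are Feller processes on $E_d$. The semigroup of $Y_n$ fixes the constants and multiplies $e^{-\langle\lambda,\cdot\rangle}$ by $e^{-s\Phi_n(\lambda)}$. As $\lambda$ runs over the dense subset, these functions span a dense subspace of $C(E_d)$, by the Stone--Weierstrass theorem. Hence the semigroups converge strongly. For Feller processes with a common starting point, this implies convergence in the Skorokhod space \cite[Th.~19.25]{Ka}.
\end{proof}

\subsection{Spectrally positive L\'evy processes}\label{sec_levy}

Let $X$ be a L\'evy process started at $0$, with no negative jumps, which is not a subordinator. The following facts are in \cite[Ch.~VII]{B} and \cite[Ch.~8]{K}. If $\Lambda$ is the L\'evy measure and $b$ the Gaussian coefficient, then $\E(e^{-\lambda X(t)})=e^{t\psi(\lambda)}$ for $\lambda\ge0$, where
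\begin{equation}\label{LK}
\psi(\lambda)=a\lambda+\int_{[0,\infty)}\frac{e^{-\lambda r}-1+\lambda(1\wedge r)}{1\wedge r^2}\,\pi(\dd r),
\qquad \pi(\dd r)=b^2\delta_0(\dd r)+(1\wedge r^2)\Lambda(\dd r).
\end{equation}
The integrand, set to $\lambda^2/2$ at $0$, is bounded and continuous. Such processes converge in law if and only if their coefficients $a$ converge and their finite measures $\pi$ converge weakly \cite[VII.2.9 and VII.3.6]{JS}. If $X$ has finite variation and drift $-\alpha$, then
\begin{equation}\label{LKfv}
\psi(\lambda)=\alpha\lambda-\int(1-e^{-\lambda r})\Lambda(\dd r).
\end{equation}
As $\lambda\to\infty$, the ratio $\psi(\lambda)/\lambda$ increases to $\alpha$ in that case, and to $\infty$ if $X$ has infinite variation. In both cases $\psi(\lambda)/\lambda^2\to b^2/2$.

For $q\ge0$, let $\phi(q)$ be the largest root of $\psi=q$, and put $\eta=\phi(0)$. By convexity, $\psi(\lambda)-q$ has the sign of $\lambda-\phi(q)$ for every $\lambda>0$. Finally put $k=\max(\psi'(0+),0)$. This number is positive exactly when $X$ drifts to $-\infty$. It equals $1/W(\infty)$, where the scale function $W$ has Laplace transform $1/\psi$.

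\subsection{Local time and excursions}\label{sec_exc}

Let $S(t)=\sup_{[0,t]}X$, and let $J$ be the set of jump times of $S$. We normalize the local time $L$ at the supremum as in \cite{D1}. If $X$ has infinite variation, $L$ is continuous and $\E\int_0^\infty e^{-t}\,\dd L(t)=\phi(1)$. If $X$ has finite variation and drift $-\alpha$, then $S$ is a step function and
\[
L(t)=\sum_{i=0}^{\#(J\cap[0,t])}\tau_i,
\]
where the $\tau_i$ are i.i.d.\ exponential variables with parameter $\alpha$, independent of $X$. In both cases set
\[
\zeta=L(\infty),\qquad T(s)=\inf\{t:L(t)>s\},\qquad \Ha(s)=S(T(s))\quad(s<\zeta).
\]
Then $L(t)=\inf\{s:T(s)>t\}$. We need three classical facts, see \cite[Ch.~IV, VI and Sect.~VII.1]{B} or \cite[Ch.~6]{K}.
\begin{enumerate}[(F1)]
\item The excursions of $X$ on the intervals $[T(s-),T(s)]$, final jump included, form a Poisson point process in $s$, stopped at the first infinite excursion. We call $N$ its characteristic measure.
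\item At an independent exponential time with parameter $q>0$, the variable $S-X$ is exponential with parameter $\phi(q)$.
\item The pair $(T,\Ha)$ is a subordinator with lifetime $\zeta$ and exponent
\[
K(q,\beta)=\frac{\psi(\beta)-q}{\beta-\phi(q)},
\]
extended by continuity to $\beta=\phi(q)$.
\end{enumerate}
For a general normalization, (F3) holds up to a constant factor. Ours makes this factor $1$. Indeed it requires the exponent of $T$ to equal $1/\phi(1)$ at $q=1$ in the first case, and to tend to $\alpha$ at infinity in the second, and $K(q,0)=q/\phi(q)$ does so. By (F3), the killing rate is $k$, the drift of $T$ is $0$, and the drift of $\Ha$ is $b^2/2$.

\subsection{Marked jumps and the marked ladder height process}\label{sec_marks}

Fix $\rho\ge0$ and a Borel function $g:(0,\infty)\to[0,1]$. If $X$ has infinite variation, assume that $g(r)=O(r)$ at $0$. Given $(X,L)$, attach to the jump times $t$ independent Bernoulli variables $\xi_t$ with parameters $g(\Delta X(t))$. Let $P$ be a Poisson process with rate $\rho$, independent of everything else. For $s<\zeta$ and $z\in(0,1)$, define
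\[
\Hc(s)=P(s)+\sum_{t\in J,\ t\le T(s)}\xi_t,
\qquad
C^z(s)=(1-z)\rho s+\sum_{t\in J,\ t\le T(s)}w^z(\Delta X(t)),
\]
where $w^z=-\log(1-(1-z)g)$. The marked ladder height process is $H=(\Ha,\Hc)$. The processes $C^z$ encode the conditional law of the marks: by independence, for $0=s_0<\dots<s_m$ and $z_1,\dots,z_m\in(0,1)$,
\begin{equation}\label{cond}
\E\Big(\prod_{j=1}^m z_j^{\Hc(s_j)-\Hc(s_{j-1})}\,\Big|\,X,L\Big)
=\prod_{j=1}^m e^{-(C^{z_j}(s_j)-C^{z_j}(s_{j-1}))}\qquad\text{on }\{s_m<\zeta\}.
\end{equation}

\begin{proposition}\label{prop_exp}
Let $A$ be $\Hc$ or $C^z$. Then $(T,\Ha,A)$ is a subordinator with lifetime $\zeta$ and exponent
\begin{equation}\label{exponent}
\Phi(q,\beta,\gamma)=K(q,\beta)+\rho\chi'(0)+\int\chi(g(r))\,I(r)\,\Lambda(\dd r),
\end{equation}
where
\[
I(r)=\int_0^r e^{-\beta y-\phi(q)(r-y)}\,\dd y,
\qquad
\chi(p)=\begin{cases}(1-e^{-\gamma})p&\text{if }A=\Hc,\\ 1-(1-(1-z)p)^\gamma&\text{if }A=C^z.\end{cases}
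\]
\end{proposition}

\begin{proof}
We have $\Delta S(t)=(\Delta X(t)-(S-X)(t-))^+$. For $q>0$ and $G\ge0$, the compensation formula for the jumps of $X$ and (F2) therefore give
\[
\E\sum_{t\in J}e^{-qt}G(\Delta S(t),\Delta X(t))
=\frac{\phi(q)}q\int\Lambda(\dd r)\int_0^r e^{-\phi(q)(r-y)}G(y,r)\,\dd y.
\]
For $G(y,r)=g(r)$ this is finite. As $w^z\le g/z$, it follows that $A$ is finite on $[0,\zeta)$. For $G(y,r)=\mathbf 1_{y=r}$ it is zero, so each $t\in J$ satisfies $(S-X)(t-)>0$ and ends an excursion.

For a finite excursion, let $\ell$ be its length, and let $y$ and $r$ be the jumps of $S$ and $X$ at its end. By the compensation formula for (F1), the expectation above also equals $N(e^{-q\ell}G(y,r);\,y>0)/K(q,0)$. Hence
\begin{equation}\label{N}
N\big(e^{-q\ell}G(y,r);\,y>0\big)=\int\Lambda(\dd r)\int_0^r e^{-\phi(q)(r-y)}G(y,r)\,\dd y,
\end{equation}
and this extends to $q=0$ by monotone convergence.

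Apart from drifts and $P$, the process $(T,\Ha,A)$ is a sum over the Poisson point process of independently marked excursions, so it is a subordinator. Compare its exponent with $K(q,\beta)$. The term $P(s)$, or $(1-z)\rho s$, adds $\rho\chi'(0)$. An excursion contributing $x$ to $A$ adds $e^{-q\ell-\beta y}(1-e^{-\gamma x})$ to the L\'evy--Khintchine integrand, and if $y>0$ the mean of $1-e^{-\gamma x}$ given the excursion is $\chi(g(r))$. Now \eqref{N} yields \eqref{exponent}.
\end{proof}

\section{Definitions and notation}

\subsection{Convergence assumptions}

The setting is that of \cite{D1}. For each $n$, let $Z_n$ be a spectrally positive L\'evy process with finite variation and drift $-1$. A jump of size $r$ is marked with probability $f_n(r)$, where $f_n:\R_+\to[0,1]$ is continuous.

\begin{hyp}{A}
For some constants $d_n>0$, the processes $\tZ_n(t)=Z_n(d_nt)/n$ converge in law to a L\'evy process $Z$ with infinite variation.
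\end{hyp}

Thus $\tZ_n$ has drift $-\alpha_n$, where $\alpha_n=d_n/n$, and its marking function is $g_n(r)=f_n(nr)$. We write $\tL_n$ for its L\'evy measure. Besides A, we always make one of the next two assumptions.

\begin{hyp}{B.1}
Each $f_n$ is a constant $\theta_n$, and $\alpha_n\theta_n\to\theta<\infty$.
\end{hyp}

\begin{hyp}{B.2}
There are a function $f$ and a constant $\kappa\ge0$ such that
\[
\lim_{n\to\infty}\ \sup_{r>0}\frac{|g_n(r)-f(r)|}{1\wedge r}=0
\qquad\text{and}\qquad \lim_{r\to0+}\frac{f(r)}r=\kappa.
\]
\end{hyp}

Under B.1, put $f=0$ and $\rho=\theta$. Under B.2, put $\rho=\kappa b^2$, where $b$ is the Gaussian coefficient of $Z$. In both cases $g_n\to f$ uniformly on $(0,\infty)$, $f$ is continuous, and $f(r)=O(r)$ at $0$.

\subsection{The marked ladder height processes of $\tZ_n$ and $Z$}

From now on, a symbol of Section 2 with index $n$ refers to $X=\tZ_n$, with marking function $g_n$ and with rate $0$ in place of $\rho$. So $H_n=(\Ha_n,\Hc_n)$ is the process of \cite{D1}.

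A symbol without index refers to $X=Z$, with marking function $f$ and the rate $\rho$ just defined. This specifies the joint law of $(Z,L,H)$. Note that $L$, $T$, $\Ha$ and $C^z$ are functions of $Z$ alone.

\section{Convergence of the marked ladder height process}\label{sec_H}

\subsection{Statement of result}

Write $\B_p$ for the Bernoulli law with parameter $p$, and define on $(0,\infty)\times\{0,1\}$
\[
\mu(\dd y,\dd j)=\int_0^\infty\dd x\;e^{-\eta x}\,\Lambda(x+\dd y)\,\B_{f(x+y)}(\dd j).
\]

\begin{theorem}\label{th_H}
Assume A, and B.1 or B.2. Then $H_n\Rightarrow H$ in $\D(E_2)$. The limit is a subordinator with drift $(b^2/2,0)$ and L\'evy measure $\mu+\rho\,\delta_{(0,1)}$. It is killed at rate $k=1/W(\infty)$ if $Z$ drifts to $-\infty$, and is not killed otherwise.

In particular, under B.1 and before killing, $\Ha$ has L\'evy measure $\mu(\cdot,\{0,1\})$ and $\Hc$ is an independent Poisson process with rate $\theta$.
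\end{theorem}

\begin{remark}\label{rem_kill}
When $Z$ drifts to $-\infty$, the topology at the cemetery point matters. The proof in \cite{D1} asserts that $k_n\to k$, but this does not follow from Assumption A. Take $d_n=n^2$ and $\tL_n=n(n-1)\delta_{1/n}+n^{-1}\delta_n$. Then $\psi_n'(0+)=0$ and $\psi_n(\lambda)\to\lambda+\lambda^2/2$, so $k_n=0$ while $k=1$. Here the killing of $H$ comes from jumps of $\Ha_n$ of order $n$, which the topology of $E_2$ allows.

The exponent of $\Hc_n$ has the form $k_n+c_n(1-e^{-\gamma})$. So the coordinate $\Hc_n$, taken alone, can converge to the killed process $\Hc$ only if $k_n\to k$. Theorem \ref{th_joint} shows that this condition is also sufficient, and that it is automatic when $k=0$.
\end{remark}

\subsection{Proof}

\begin{proposition}\label{prop_cv}
Let $A$ be $\Hc$ or $C^z$. Then $\Phi_n(q,\beta,\gamma)\to\Phi(q,\beta,\gamma)$ for all $q,\beta,\gamma\ge0$ with $\beta\ne\phi(q)$.
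\end{proposition}

\begin{proof}
By Assumption A and \eqref{LK}, $\pi_n\to\pi$ weakly and $\psi_n\to\psi$ pointwise. The sign of $\psi_n-q$ on either side of $\phi(q)$ then shows that $\phi_n(q)\to\phi(q)$. So $K_n(q,\beta)\to K(q,\beta)$, and by \eqref{exponent} it remains to prove that
\begin{equation}\label{goal}
\int\chi(g_n)\,I_n\,\dd\tL_n\longrightarrow\rho\chi'(0)+\int\chi(f)\,I\,\dd\Lambda.
\end{equation}
Note that $\chi$ is $C^1$ on $[0,1]$ and $\chi(0)=0$.

\emph{Under B.1.} Since $\alpha_n\ge\psi_n(\lambda)/\lambda$ for every $\lambda>0$ and $\psi(\lambda)/\lambda$ is unbounded, $\alpha_n\to\infty$ and $\theta_n\to0$. For large $n$ we have $I_n(r)=(e^{-\phi_n(q)r}-e^{-\beta r})/(\beta-\phi_n(q))$. By \eqref{LKfv}, the left side of \eqref{goal} is thus
\[
\chi(\theta_n)\big(\alpha_n-K_n(q,\beta)\big),
\]
which tends to $\theta\chi'(0)$.

\emph{Under B.2.} The left side of \eqref{goal} is $\int G_n\,\dd\pi_n$, where
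\[
G_n(r)=\frac{\chi(g_n(r))}{1\wedge r}\cdot\frac{I_n(r)}{1\wedge r}.
\]
As $\chi$ is Lipschitz, the first factor converges uniformly to a bounded continuous function, with limit $\kappa\chi'(0)$ at $0$. For the second factor we have $\beta\vee\phi(q)>0$ and
\[
I_n(r)\le r\wedge\frac1{\beta\vee\phi_n(q)},\qquad
|I_n(r)-I(r)|\le r^2|\phi_n(q)-\phi(q)|,\qquad
\lim_{r\to0}\frac{I(r)}r=1.
\]
So the $G_n$ are uniformly bounded for large $n$, and they converge uniformly on bounded sets to $G=\chi(f)I/(1\wedge r^2)$. This function extends continuously by $G(0)=\kappa\chi'(0)$. Since $\pi_n\to\pi$ weakly, $\int G_n\,\dd\pi_n\to\int G\,\dd\pi$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_H}]
Take $A=\Hc$ and $q=0$ in Proposition \ref{prop_cv}, and apply Lemma \ref{lem_sub}. The drift and the killing rate were found in Section \ref{sec_exc}. By \eqref{N} with $q=0$ and $x=r-y$, the excursions contribute $\mu$ to the L\'evy measure of $H$, and $P$ contributes $\rho\,\delta_{(0,1)}$. Under B.1, $\Hc=P$ on $[0,\zeta)$.
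\end{proof}

\section{Joint convergence of $\tZ_n$, its local time and its marked ladder height process}\label{sec_joint}

\begin{theorem}\label{th_joint}
Assume A, and B.1 or B.2. Then, in $\D(\R)^2\times\D(E_2)$,
\[
\big(\tZ_n,L_n,(\Ha_n,\Hc_n)\big)\Rightarrow\big(Z,L,(\Ha,\Hc)\big).
\]
If $Z$ does not drift to $-\infty$, or more generally if $k_n\to k$, this remains true when $\infty$ is made an isolated point of $E_2$. In particular the four coordinates then converge jointly, each in its own Skorokhod space.
\end{theorem}

Let $A$ range over the countable family formed by $\Hc$ and the $C^z$ with $z$ rational. By Proposition \ref{prop_cv} and Lemma \ref{lem_sub}, $T_n\Rightarrow T$ in $\D(E_1)$ and $(T_n,\Ha_n,A_n)\Rightarrow(T,\Ha,A)$ in $\D(E_3)$. These sequences and $(\tZ_n)$ are therefore jointly tight. From any subsequence we can extract another along which, by Skorokhod's representation theorem, we may assume that almost surely
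\begin{equation}\label{coupling}
\tZ_n\to Z,\qquad T_n\to\hat T,\qquad (T_n,\Ha_n,A_n)\to Y_A\quad\text{for every }A.
\end{equation}
Here $\hat T$ has the law of $T$, and $Y_A$ has the law of $(T,\Ha,A)$. On this probability space $L_n$ is the inverse of $T_n$, while $L$, $T$, $\zeta$, $\Ha$ and $C^z$ are computed from $Z$. We deduce the theorem from the next proposition.

\begin{proposition}\label{prop_id}
In \eqref{coupling}, almost surely:
\begin{enumerate}[\upshape(i)]
\item $\hat T=T$, and $L_n\to L$ locally uniformly;
\item each $Y_A$ has lifetime $\zeta$, and has the form $(T,\Ha,\hat A)$ on $[0,\zeta)$;
\item if $A=C^z$, then $\hat A=C^z$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th_joint}]
Write $M$ for $\hat A$ when $A=\Hc$. By (i) and (ii), $(\tZ_n,L_n,H_n)$ converges a.s.\ to $(Z,L,(\Ha,M))$, the last pair being killed at $\zeta$. We must find the law of $M$ given $Z$.

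Take rational $s_j$ and $z_j$, and a bounded continuous function $F$ on $\D(\R)$. Write \eqref{cond} for $\tZ_n$, multiply by $F(\tZ_n)e^{-T_n(s_m)}$, and take expectations. The limits in \eqref{coupling} are a.s.\ continuous at the $s_j$, and $e^{-T_n(s_m)}\to0$ on $\{s_m>\zeta\}$. So bounded convergence and (iii) give
\[
\E\Big(F(Z)e^{-T(s_m)}\prod_j z_j^{M(s_j)-M(s_{j-1})}\Big)
=\E\Big(F(Z)e^{-T(s_m)}\prod_j e^{-(C^{z_j}(s_j)-C^{z_j}(s_{j-1}))}\Big),
\]
where both integrands are $0$ on $\{s_m\ge\zeta\}$. The factor $e^{-T(s_m)}$ is a function of $Z$ and is positive on $\{s_m<\zeta\}$. Hence \eqref{cond} holds for $Z$ with $M$ in place of $\Hc$. So $M$ and $\Hc$ have the same law on $[0,\zeta)$ given $Z$, which proves the first assertion.

Next, $k_n\le K_n(q,0)\to K(q,0)$ for $q>0$. Letting $q\to0$ gives $\limsup k_n\le k$, so $k_n\to k$ if $k=0$. Now suppose that $k_n\to k$. The unkilled version of $H_n$ has exponent $\Phi_n(0,\cdot,\cdot)-k_n$, so by Lemma \ref{lem_sub} it converges in law in $\D(\R_+^2)$ to that of $H$. The independent killing times converge too, and their limit is a.s.\ not a jump time of the unkilled limit. Thus $H_n$ converges, and is tight, when $\infty$ is isolated. The first assertion identifies the joint limit.
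\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_id}]
Since $Z$ has infinite variation, $K(\cdot,0)$ and $K(0,\cdot)$ are unbounded. So $T$ and $\Ha$ are strictly increasing on $[0,\zeta)$. As $T$ has no drift, its L\'evy measure $\Pi$ is infinite.

\medskip\noindent
(i) Let $\cR$ and $\hat\cR$ be the closures in $\R_+$ of the sets of finite values of $T$ and $\hat T$. The complement of $\hat\cR$ is the union of the nonempty intervals $(u,v)=(\hat T(s-),\hat T(s))$, where $v\le\infty$. Fix one of them, and choose $s_n$ with $T_n(s_n-)\to u$ and $T_n(s_n)\to v$. The supremum $S_n$ is constant on $(T_n(s_n-),T_n(s_n))$, so $S$ is constant on $(u,v)$. If $(u,v)$ met $\cR$, then by right-continuity $T$ would stay in $(u,v)$ during an interval of local times. There $\Ha=S\circ T$ would be constant, which is impossible. Hence
\[
\cR\subset\hat\cR.
\]
Applying \eqref{order} to $\operatorname{dist}(t,\hat\cR)\le\operatorname{dist}(t,\cR)$ for rational $t$, we get $\cR=\hat\cR$.

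Now $T$ is determined by $\cR$. Let $\nu_\eps(t)$ be the number of gaps of $\cR$ that are longer than $\eps$ and contained in $[0,t]$. Up to one unit, it is the number of jumps larger than $\eps$ that $T$ makes on $[0,L(t)]$. Apply the strong law of large numbers to the Poisson counts of such jumps of the unkilled version of $T$, at rational local times. By monotonicity we obtain, almost surely,
\[
L(t)=\lim_{\eps\to0}\frac{\nu_\eps(t)}{\Pi((\eps,\infty))}\qquad\text{for all }t.
\]
As $\hat T$ has the law of $T$, the same formula gives the inverse of $\hat T$ in terms of $\hat\cR$. Therefore $\hat T=T$.

If $s<L(t)$ then $T(s)<t$, and if $s>L(t)$ then $T(s)>t$. Since $T_n(s)\to T(s)$ on a dense set, $L_n(t)\to L(t)$ for every $t$. The convergence is locally uniform because $L_n$ is monotone and $L$ is continuous.

\medskip\noindent
(ii) For $s>\zeta$ we have $T_n(s)\to\infty$ by (i). So the lifetime of $Y_A$ is at most $\zeta$, and it equals $\zeta$ by \eqref{order}. Let $s\in(0,\zeta)$ be a continuity point of $T$ and $\Ha$. As $T$ is strictly increasing, $\Ha(s-)\le S(T(s)-)\le S(T(s))=\Ha(s)$, so $S$ is continuous at $T(s)$. Hence $T_n(s)\to T(s)$ and $\Ha_n(s)=S_n(T_n(s))\to\Ha(s)$. By right-continuity, this identifies the first two coordinates of $Y_A$.

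\medskip\noindent
(iii) Let $s<\zeta$ be a jump time of $C^z$. Then $t=T(s)$ belongs to $J$, $L(t)=s$, and $\Delta C^z(s)=w^z(\Delta Z(t))$. Choose $t_n\to t$ with
\[
\Delta\tZ_n(t_n)\to\Delta Z(t)\qquad\text{and}\qquad\Delta S_n(t_n)\to\Delta S(t)>0.
\]
For large $n$ we have $t_n\in J_n$, so $C_n^z$ jumps by $w_n^z(\Delta\tZ_n(t_n))$ at the local time $L_n(t_n-)$. This local time tends to $s$ by (i). The size of the jump tends to $\Delta C^z(s)$, because $g_n\to f$ uniformly and $f$ is continuous. The functions $C_n^z$ are nondecreasing and converge to $\hat A$ on a dense subset of $[0,\zeta)$, so
\[
\Delta\hat A(s)\ge\Delta C^z(s).
\]
The subordinators $\hat A$ and $C^z$ have the same law, hence the same drift, and each is the sum of its drift and its jumps. Thus $\hat A\ge C^z$ on $[0,\zeta)$, and both are infinite afterwards. By \eqref{order} at rational times, $\hat A=C^z$.
\end{proof}

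\begin{thebibliography}{99}

\bibitem{B} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{CD} L.~Chaumont and R.~A.~Doney. Invariance principles for local times at the maximum of random walks and L\'evy processes. \emph{Ann. Probab.} 38 (2010). arXiv:0903.3705.

\bibitem{D1} C.~Delaporte. L\'evy processes with marked jumps I: Limit theorems. arXiv:1305.6245.

\bibitem{D2} C.~Delaporte. L\'evy processes with marked jumps II: Application to a population model with mutations at birth. arXiv:1305.6491.

\bibitem{DLG} T.~Duquesne and J.-F.~Le~Gall. \emph{Random Trees, L\'evy Processes and Spatial Branching Processes}. Ast\'erisque 281, 2002.

\bibitem{GOT} P.~Greenwood, E.~Omey and J.~L.~Teugels. Harmonic renewal measures and bivariate domains of attraction in fluctuation theory. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982).

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd edition. Springer, 2003.

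\bibitem{Ka} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd edition. Springer, 2002.

\bibitem{K} A.~E.~Kyprianou. \emph{Introductory Lectures on Fluctuations of L\'evy Processes with Applications}. Springer, 2006.

\bibitem{L} A.~Lambert. The contour of splitting trees is a L\'evy process. \emph{Ann. Probab.} 38 (2010). arXiv:0704.3098.

\bibitem{MUB} A.~Mijatovi\'c and G.~Uribe~Bravo. Invariance principles for local times in regenerative settings. arXiv:1910.09501.

\end{thebibliography}

\end{document}
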